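# Sharp normal approximation for orthogonal array based space-filling designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Qian proved a central limit theorem, without a rate, for continuous integrands sampled on a randomized orthogonal array or a $U$ design. Their arrays have $n$ levels, index $\lambda=o(n)$ and no coincidence defect. We determine the optimal Berry–Esseen rate for every strength $h\ge2$ and dimension $K>h$. It is $\lambda/n$, unless $h$ is odd and $K\ge 3(h+1)/2$, in which case it is $\sqrt{\lambda/n}$. In all cases a one-term Edgeworth expansion holds with error $O(\lambda/n)$. The integrand needs only a fourth moment. We also extend the central limit theorem to all square integrable functions and to arrays with few defects, and show that $\lambda=o(n)$ is necessary for such arrays.

## 1. Introduction and results

Fix $1\le h<K$. Let $H=(H_i^k)$ be an orthogonal array with $N=\lambda n^h$ rows, $K$ columns, levels $0,\dots,n-1$ and strength $h$. Put
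$$d=h+1,\qquad M=N/n,\qquad \varepsilon=\lambda/n=N/n^d .$$
Let $D$ be the number of ordered pairs of distinct rows that agree in more than $h$ columns. The array is *free of coincidence defect* if $D=0$; this forces $\varepsilon\le1$.

Write each coordinate of $x\in[0,1)^K$ as
$$x^k=c^k/n+(b^k+y^k)/N,$$
with *cell* $c^k\in\{0,\dots,n-1\}$, *subcell* $b^k\in\{0,\dots,M-1\}$ and $y^k\in[0,1)$. The design points $X_1,\dots,X_N$ have cells $c_i^k=\pi_k(H_i^k)$, where the $\pi_k$ are uniform random permutations. The $y_i^k$ are uniform.

* In a *randomized orthogonal array* [15], the $b_i^k$ are uniform.
* In a *$U$ design* [20], for each column and level, the $M$ corresponding values $b_i^k$ form a uniform permutation.

All these random choices are independent. Every result below holds for both designs.

For $f\in L^2([0,1)^K)$ with ANOVA terms $f_u$, let
$$\mu=\int f,\qquad \hat\mu=\frac1N\sum_i f(X_i),\qquad \sigma_f^2=\sum_{|u|>h}\|f_u\|_2^2,\qquad W=\frac{\hat\mu-\mu}{\sqrt{\operatorname{Var}\hat\mu}} .$$
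Write $d_{\rm Kol}(W)=\sup_x|P(W\le x)-\Phi(x)|$.

### Previous results

He and Qian [7] proved that $\sqrt N(\hat\mu-\mu)\Rightarrow N(0,\sigma_f^2)$ if $f$ is continuous on the closed cube, $D=0$ and $\varepsilon\to0$. Loh [11] had treated smooth $f$ with $h=2$, $\lambda=1$. Ordinary Latin hypercubes ($h=\lambda=1$) are treated in [16, 10].

For $h\ge2$, the rates I know of concern only randomized orthogonal arrays with $K=3$, $h=2$, $\lambda=1$. The first is due to Loh [9]. The best is $O(n^{-1/2})=O(N^{-1/4})$ under moment conditions, due to Laipaporn and Neammanee (see [8]); see [19, 17] for refinements and nonuniform versions. There are related bounds for degenerate or incomplete $U$-statistics of independent variables [2, 13].

### New results

**Theorem 1.** *For a sequence of arrays with $h,K$ fixed and $n\to\infty$, any two of the following statements imply the third.*

* (A) $\lambda/n\to0$.
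* (B) $D/N\to0$.
* (C) *For every $f\in L^2$, $\sqrt N(\hat\mu-\mu)\Rightarrow N(0,\sigma_f^2)$.*

Call $(h,K)$ *exceptional* if $h$ is odd and $K\ge3(h+1)/2$. Put $\delta=\sqrt{\lambda/n}$ in the exceptional case and $\delta=\sqrt\lambda/n$ otherwise.

**Theorem 2.** *Let $h\ge2$ and $\sigma_f>0$. There are constants $C,\varepsilon_0>0$, depending only on $f$ and $K$, such that the following holds for every array with $D=0$ and $\lambda/n\le\varepsilon_0$.*

*(a) If $f\in L^3$, then $d_{\rm Kol}(W)\le C\sqrt{\lambda/n}$ and $|EW^3|\le C\delta$.*

*(b) If $f\in L^4$, then*
$$\sup_x\Big|P(W\le x)-\Phi(x)+\frac{EW^3}{6}(x^2-1)\Phi'(x)\Big|\le C\frac\lambda n .$$
*In particular, $d_{\rm Kol}(W)\le C\lambda/n$ unless $(h,K)$ is exceptional.*

**Theorem 3.** *For all $2\le h<K$ there are a bounded $f$ with $\sigma_f>0$, a prime $p_0$ and $c>0$ with the following property. Whenever $n$ and $\lambda\ge1$ are powers of $p_0$ and $\lambda/n$ is small enough, some array with $D=0$ satisfies*
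$$d_{\rm Kol}(W)\ge\begin{cases}c\sqrt{\lambda/n}&\text{if $(h,K)$ is exceptional,}\\ c\,\lambda/n&\text{otherwise.}\end{cases}$$

For strength two and index one, Theorem 2 improves $N^{-1/4}$ to the optimal $N^{-1/2}$, in every dimension and for both designs. No smoothness or non-lattice condition is needed. I do not know whether $L^3$ suffices in Theorem 2(b).

**Sources of ideas.** The moment expansion uses Möbius inversion on partitions, as in the Weingarten calculus of the symmetric group [1], and the method of cumulants [18]. The differencing in Section 5 is a form of the Weyl–Götze symmetrization [6]. That the third and fourth cumulants should govern the rate is suggested by the theorem of Nourdin and Peccati [14] for Gaussian chaos.

We use *Finner's inequality* [5] in this form: if $F_1,\dots,F_p$ are functions of independent variables, and each variable occurs in at most $r$ of them, then $E\prod_j|F_j|\le\prod_j\|F_j\|_r$.

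Constants $c,C$ may change from line to line. They depend only on $K$, on any subscripts, and on $f$ once an integrand has been fixed. Note that $1/n\le\varepsilon$.

## 2. The variance

In one coordinate, $L^2[0,1)$ is the orthogonal sum of four spaces:

* type 0: constants;
* type 1: functions of $c$ with mean zero;
* type 2: functions of $(c,b)$ with mean zero over $b$;
* type 3: functions with mean zero over $y$.

Taking tensor products gives $g=\sum_{\mathbf t}g_{\mathbf t}$ over $\mathbf t\in\{0,1,2,3\}^K$. Each map $g\mapsto g_{\mathbf t}$ is a signed sum of at most $2^K$ operators that average out some of the variables $c^k,b^k,y^k$. Let $\bar g=\sum_{\mathbf t\in\{0,1\}^K}g_{\mathbf t}$ be the cell average of $g$.

Call $\mathbf t$ *balanced* if $\mathbf t=1_u$ for a set $u$ with $|u|\le h$. Let $g^\circ$ be the sum of the unbalanced components. Since $H$ has strength $h$,
$$S(g):=\sum_i\Big(g(X_i)-\int g\Big)=\sum_i g^\circ(X_i).$$

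The joint law of $(X_i^k,X_j^k)$ makes different types uncorrelated. Within a type, it multiplies the inner product by the following factor $a_k(i,j)$.

| | type 0 | type 1 | type 2 | type 3 |
|---|---|---|---|---|
| $i=j$ | 1 | 1 | 1 | 1 |
| $i\ne j$, $H_i^k=H_j^k$ | 1 | 1 | $-1/(M-1)$ for $U$ designs, otherwise 0 | 0 |
| $H_i^k\ne H_j^k$ | 1 | $-1/(n-1)$ | 0 | 0 |

The columns are independent, so
$$\operatorname{Cov}(S(g),S(g'))=N\sum_{\mathbf t\text{ unbalanced}}v_{\mathbf t}\langle g_{\mathbf t},g'\rangle,\qquad v_{\mathbf t}=\frac1N\sum_{i,j}\prod_k a_k(i,j).\tag{1}$$
Let $D_A$ be the number of ordered pairs of distinct rows that agree on the set of columns $A$.

**Lemma 4.**

1. *If $\mathbf t$ contains a 2 or a 3, then $0\le v_{\mathbf t}\le2$.*
2. *If $\mathbf t=1_u$ with $|u|\ge d$, then $v_{\mathbf t}=1+O(\varepsilon+D/N)$. For $|u|=d$, we have $v_{\mathbf t}=(\frac n{n-1})^d(1+D_u/N-\varepsilon)$.*
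3. *If $D=0$ and $\mathbf t$ has at least $d$ nonzero entries, then $v_{\mathbf t}=1+O(\varepsilon)$.*

*Proof.* In case 1 the table gives $\sum_j|\prod_ka_k(i,j)|\le2$.

In case 2, $a_k(i,j)=(n1\{H_i^k=H_j^k\}-1)/(n-1)$ for $k\in u$. Hence
$$v_{\mathbf t}=(n-1)^{-|u|}\sum_{A\subseteq u}(-1)^{|u|-|A|}n^{|A|}(1+D_A/N).$$
For $|A|\le h$ we have $n^{|A|}(1+D_A/N)=N=\varepsilon n^d$, and otherwise $D_A\le D$. Both claims follow.

In case 3 it remains to treat types containing a 2 or a 3. The terms $j\ne i$ vanish unless $\mathbf t$ contains a 2 and the design is a $U$ design. Then, for each $i$, at most $M-1$ rows $j\neq i$ contribute. Each disagrees with $i$ in some column of nonzero type, so it contributes at most $1/((M-1)(n-1))$ in absolute value. ∎

Consequently, if $\varepsilon\le1$ and $D\le N$,
$$\operatorname{Var}S(g)\le CN\|g\|_2^2,\qquad \frac{\operatorname{Var}S(f)}N=\sigma_f^2+O\big(\varepsilon+D/N+\|f-\bar f\|_2^2\big).\tag{2}$$
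Here $\|f-\bar f\|_2\to0$ as $n\to\infty$, because continuous functions are dense in $L^2$.

## 3. Higher moments

In this section $\varepsilon\le1$, and $I$ is a set of rows no two of which agree in more than $h$ columns. Put $S_I(g)=\sum_{i\in I}g^\circ(X_i)$. When $D=0$ we take all rows, so that $S_I=S$.

For a set $A$ of columns, let $g_A^*$ be the maximum of $|g|$ over the cell variables $c^k$, $k\in A$, with all other variables fixed. For $r\ge2$ define
$$\nu_r(g)=\sqrt N\|g\|_r,\qquad \zeta_r(g)=\max\Big\{\sqrt\varepsilon\,\nu_r(g),\ \|g\|_\infty,\ \max_{1\le|A|\le h}\sqrt{N/n^{|A|}}\,\|g_A^*\|_r\Big\}.$$
Both quantities are monotone in $|g|$ and in $r$. Averaging out variables does not increase them, so replacing $g$ by $g^\circ$ costs at most a factor $C$. Since $\|g_A^*\|_r\le n^{|A|/r}\|g\|_r$,
$$\zeta_r(g)\le\max\{\sqrt\varepsilon\,\nu_r(g),\ \|g\|_\infty,\ n^{1/r-1/2}\nu_r(g)\}.\tag{3}$$

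Define Hermite polynomials by $\sum_p \mathrm{He}_p(x;v)z^p/p!=e^{zx-vz^2/2}$, and set
$$\beta_p(g)=E\,\mathrm{He}_p\big(S_I(g);\operatorname{Var}S_I(g)\big),\qquad \gamma=\frac1{15K}.$$
Thus $\beta_0=1$ and $\beta_1=\beta_2=0$.

**Proposition 5.** *Let $n$ be large and $3\le p\le c\sqrt n$.*

*(a) If $\nu_2(g)\le1$ and $\max\{\sqrt\varepsilon,\zeta_2(g)\}\le\zeta\le1$, then $|\beta_p(g)|\le(Cp)^{Cp}\zeta^{\gamma p}$.*

*(b) If $r\in\{3,4\}$, $p\ge r$, $\nu_r(g)\le1$ and $\|g\|_\infty\le1$, then $|\beta_p(g)|\le(Cp)^{Cp}\varepsilon^{(r-2)/2}$.*

*(c) If $h\ge2$, $r_j\ge2$ and $\sum_{j=1}^31/r_j=1$, then $|E\prod_{j=1}^3S_I(g_j)|\le C\delta\prod_{j=1}^3\nu_{r_j}(g_j)$.*

*Proof.* **Step 1: an exact expansion.** Call the elements of $[p]=\{1,\dots,p\}$ *positions*. Partitions of $[p]$ are ordered by refinement, and $|\tau|$ is the number of blocks of $\tau$. The kernel of a map on $[p]$ is the partition into its level sets. With $\operatorname{mob}$ the Möbius function,
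$$1\{\ker=\tau\}=\sum_{\alpha\ge\tau}\operatorname{mob}(\tau,\alpha)\,1\{\ker\ge\alpha\}.\tag{4}$$
The Möbius function is multiplicative over disjoint unions, and its absolute value is at most $p!$.

For $(i_1,\dots,i_p)\in I^p$, let $\tau_k$ be the kernel of $j\mapsto H_{i_j}^k$. The common refinement $\rho=\bigwedge_k\tau_k$ is then the kernel of $j\mapsto i_j$. The law of $(X_{i_1},\dots,X_{i_p})$ depends only on $(\tau_k)$. Write $U_\sigma$ for the uniform law on maps that are constant on the blocks of $\sigma$, and $(n)_v$ for the falling factorial. We apply (4) three times.

* The number of tuples with given $(\tau_k)$ is $\sum_{\alpha_k\ge\tau_k}\operatorname{Hom}(\alpha)\prod_k\operatorname{mob}(\tau_k,\alpha_k)$. Here $\operatorname{Hom}(\alpha)$ counts the tuples in $I^p$ whose levels in column $k$ are constant on the blocks of $\alpha_k$, for every $k$.
* The cells in column $k$ have law
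$$\frac{n^{|\tau_k|}}{(n)_{|\tau_k|}}\sum_{\sigma_k\ge\tau_k}\operatorname{mob}(\tau_k,\sigma_k)\,n^{|\sigma_k|-|\tau_k|}U_{\sigma_k}.$$
* In a $U$ design, the subcells in column $k$ have law
$$\prod_{B\in\tau_k}\frac{M^{v_B}}{(M)_{v_B}}\sum_{\rho\le\omega_k\le\tau_k}\operatorname{mob}(\rho,\omega_k)\,M^{|\omega_k|-|\rho|}U_{\omega_k},$$
where $v_B$ is the number of blocks of $\rho$ inside $B$. The prefactor is at most $e^p$. If some $v_B>M$, there is no such tuple and we set the prefactor to zero. In a randomized orthogonal array the law is simply $U_\rho$, and we take $\omega_k=\rho$.

Only the factor $n^v/(n)_v$ fails to be multiplicative over disjoint unions. To deal with it, let $Y_k=n/G_k$, where the $G_k$ are independent Gamma variables of shape $n+1$. Then $EY_k^v=n^v/(n)_v$ for $0\le v\le n$.

A *diagram* is a family $\Gamma=(\tau_k,\alpha_k,\sigma_k,\omega_k)_{k\le K}$ as above. We have shown that
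$$E\prod_{j=1}^pS_I(g_j)=E_Y\sum_\Gamma a(\Gamma)\,w(\Gamma)\operatorname{Int}(\Gamma)\prod_kY_k^{|\tau_k|},\tag{5}$$
where $a(\Gamma)$ collects the Möbius factors and subcell prefactors, and
$$w(\Gamma)=\operatorname{Hom}(\alpha)\prod_kn^{|\sigma_k|-|\tau_k|}M^{|\omega_k|-|\rho|},\qquad \operatorname{Int}(\Gamma)=E\prod_jg_j^\circ(x_j).$$
The points $x_j$ are built from independent uniform variables: one $c^k$ for each block of $\sigma_k$, one $b^k$ for each block of $\omega_k$, and one $y^k$ for each block of $\rho$. Also $\sum_\Gamma|a(\Gamma)|\le(Cp)^{Cp}$.

The *graph* of $\Gamma$ joins two positions if they share a block of some $\alpha_k$ or $\sigma_k$. The summand in (5) is multiplicative over the components of this graph.

Call $\Gamma$ *admissible* if every position is a nonsingleton either in some $\omega_k$ or in at least $d$ of the $\sigma_k$. If position $j$ violates this, then each unbalanced component of $g_j$ has mean zero in a variable occurring only in $x_j$. Then $\operatorname{Int}(\Gamma)=0$. So we consider only admissible diagrams.

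**Step 2: the weight.** Put $N_o=\max\{N/n^o,1\}$ and $N_\infty=1$. At most $N_o$ rows of $I$ have prescribed levels in $o$ given columns.

Fix any linear order of the positions. Set $o_j=\infty$ if $j$ shares a block of some $\omega_k$ with an earlier position. Otherwise let $o_j$ be the number of $k$ for which $j$ shares a block of $\alpha_k$ or $\sigma_k$ with an earlier position. We claim that
$$w(\Gamma)\le\prod_jN_{o_j}.\tag{6}$$

Choose the rows in order. If $j$ has an earlier $\alpha_k$-partner for exactly $l$ columns $k$, there are at most $N_l$ choices for $i_j$. Charge $j$ a factor $1/n$ for each $k$ such that $j$ is first in its $\tau_k$-block but not in its $\sigma_k$-block. Charge it $1/M$ for each $k$ such that $j$ is first in its $\rho$-block but not in its $\omega_k$-block. These charges account exactly for the powers of $n$ and $M$ in $w$.

If $o_j<\infty$, then $j$ is charged $1/n$ at least $o_j-l$ times, and $N_ln^{l-o_j}\le N_{o_j}$. If $o_j=\infty$, there are two cases. Either $j$ is not first in its $\rho$-block, so $l=K$ and $N_l=1$. Or $l\ge1$ and $j$ is charged $1/M=1/N_1$. This proves (6).

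Define $o'_j$ in the same way for the reverse order. Then
$$w(\Gamma)\le\prod_j(N_{o_j}N_{o'_j})^{1/2}.$$
Let $A_j$ be the set of $k$ for which $j$ is *interior* to its $\sigma_k$-block, that is, neither first nor last. Then $o_j,o'_j\ge|A_j|$, and admissibility gives $o_j+o_j'\ge d+|A_j|$. Call $j$ a *middle* position if it has both an earlier and a later neighbour, that is, if $o_j,o'_j\ge1$. Since
$$N_oN_{o'}=\max\{N^2/n^{o+o'},\,N/n^o,\,N/n^{o'},\,1\}$$
and $N^2/n^d=\varepsilon N\ge N/n$, we obtain
$$N_{o_j}N_{o'_j}\le N_{|A_j|}\ \text{ for all }j,\qquad N_{o_j}N_{o'_j}\le\varepsilon N\ \text{ for middle }j.\tag{7}$$

**Step 3: the integral.** Take all $g_j=g$. Let $r\in\{2,3,4\}$, and suppose there are $m\ge r-2$ middle positions. Choose a set $R$ of $r-2$ of them.

Call $j\notin R$ *saturated* if $|A_j|>h$ or $j$ is interior to a block of some $\omega_k$. Such a position is middle and has $N_{o_j}N_{o'_j}=1$. For saturated $j$, bound $|g^\circ(x_j)|$ by $\|g^\circ\|_\infty$. For the other $j\notin R$, bound it by $(g^\circ)^*_{A_j}(x_j)$.

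Each independent variable now occurs only at the first and last positions of its block and at positions in $R$. Thus it occurs at most $r$ times, and Finner's inequality applies. Multiply the $L^r$ norm at position $j$ by $(N_{o_j}N_{o'_j})^{1/2}$. By (7), the result is at most $C\sqrt\varepsilon\,\nu_r(g)$ for $j\in R$, at most $C\zeta_r(g)$ for other middle positions, and at most $C\nu_r(g)$ for the rest. Hence
$$w|\operatorname{Int}|\le C^p\big(\sqrt\varepsilon\,\nu_r(g)\big)^{r-2}\zeta_r(g)^{m-r+2}\nu_r(g)^{p-m}.\tag{8}$$

**Step 4: connected diagrams.** Let the graph be connected, with $p\ge3$. Take a maximal family of vertex-disjoint three-vertex paths, say $m_0\geq1$ of them. After their removal, every component has at most two vertices and is adjacent to a removed vertex. The neighbours of any vertex are covered by $2K$ cliques, and a clique meets at most one remaining component. Therefore $p\le3m_0+12Km_0$, so $m_0\ge\gamma p$.

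Order the positions so that each path is listed consecutively. There are then at least $\gamma p$ middle positions. Under the hypotheses of (a), (8) with $r=2$ gives
$$w|\operatorname{Int}|\le C^p\zeta^{\gamma p}.\tag{9}$$

Under the hypotheses of (b), (3) gives $\zeta_r(g)\le1$. We claim that
$$w|\operatorname{Int}|\le C^p\varepsilon^{(r-2)/2}\qquad(p\ge r).\tag{10}$$
For $r=3$ this follows from (8). For $r=4$ it follows from (8) if the graph contains a four-vertex path, since listing that path consecutively gives two middle positions. Otherwise the graph is a star. All blocks then have size at most two, so $|\operatorname{Int}|\le\|g^\circ\|_2^p$. With the centre first, each leaf has $o'_j=0$ and so $o_j\ge d$. By (6), $w\le N$. Thus $w|\operatorname{Int}|\le C^pN^{1-p/2}\le C^p\varepsilon$.

**Step 5: proof of (a) and (b).** Let $k_p(Y)$ be the part of the inner sum in (5) that comes from connected diagrams. Then $k_1=0$ and
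$$ES_I(g)^p=E_Y\sum_{\mathcal P}\prod_{B\in\mathcal P}k_{|B|}(Y),$$
where $\mathcal P$ runs over the partitions of $[p]$. In particular, $v:=\operatorname{Var}S_I(g)=Ek_2(Y)$. Multiplying the formal series $\exp(\sum_jk_jz^j/j!)$ by $e^{-vz^2/2}$ gives
$$\beta_p(g)=E_Y\sum_{\mathcal P}\prod_{B\in\mathcal P}\tilde k_{|B|}(Y),\qquad \tilde k_2=k_2-Ek_2,\quad \tilde k_j=k_j\ (j\ne2).\tag{11}$$

For integers $1\le q\le\sqrt n$ we have $EY_k^q=\prod_{j<q}(1-j/n)^{-1}\le e$. Also $Y_k-1=Y_k(n-G_k)/n$, and $\|G_k-n\|_q\le Cq\sqrt n$ by Bernstein's inequality. By (6) and Cauchy–Schwarz, $k_2$ is a polynomial of bounded degree with bounded coefficients. Hence, for $q\le c\sqrt n$,
$$\|\tilde k_2(Y)\|_q\le Cq/\sqrt n\le Cq\sqrt\varepsilon,\qquad E\prod_k\max(1,Y_k)^q\le C .$$

Apply Cauchy–Schwarz to each term of (11), separating the blocks of size two from the others. Up to a total factor $(Cp)^{Cp}$, each block of size two contributes $\sqrt\varepsilon$, and each larger block contributes the bound (9) or (10). Since $\sqrt\varepsilon\le\zeta^{2\gamma}$, this proves (a).

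In (b), every block contributes at most $\sqrt\varepsilon$, by the case $r=3$ of (10). Partitions with at least two blocks therefore contribute at most $\varepsilon$. The one-block partition is covered by (10). This proves (b).

**Step 6: proof of (c).** Use (5) with $p=3$, and bound $\operatorname{Int}$ by Hölder's inequality. It suffices to show $w\le\delta N^{3/2}$.

The last position has $o_j\ge d$, so (6) gives $w\le NN_{o_j}$, where $j$ is the second position. If two positions share an $\omega_k$-block, put them first to get $w\le N$.

Otherwise let $E_{jl}$ be the set of $k$ for which $j$ and $l$ share a $\sigma_k$-block. By admissibility, any two of $E_{12},E_{13},E_{23}$ have a union of size at least $d$. So the largest has size $o\ge d/2$. Putting that pair first gives
$$w\le NN_o\le N^2/n^{d/2}=\sqrt\varepsilon\,N^{3/2}.$$
If $o=d/2$, the three sets are disjoint and each has size $d/2$, so $(h,K)$ is exceptional. In every other case $o\ge h/2+1$. As $h/2+1\le h$, we then get $w\le N^2/n^{h/2+1}=N^{3/2}\sqrt\lambda/n$. ∎

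## 4. Proof of Theorem 1

**(A) and (B) imply (C).** By (2) and approximation in $L^2$, we may assume that $f$ is bounded. Let $I$ consist of the rows belonging to no defective pair, so that $|I^c|\le D$.

We first show that $\operatorname{Var}(S(f)-S_I(f))=O(D)$. Formula (1) applies with $i,j$ restricted to $I^c$. A type containing a 2 or a 3 contributes $O(|I^c|)$. For a type $1_u$, the pairs agreeing in more than $h$ columns of $u$ contribute $O(|I^c|+D)$. The pairs whose agreement set in $u$ is a given $A$ with $|A|\le h$ contribute at most
$$C|I^c|\,Nn^{-|A|}(n-1)^{|A|-|u|}=O(\varepsilon|I^c|).$$

Thus $(S(f)-S_I(f))/\sqrt N\to0$ in $L^2$, and $\operatorname{Var}S_I(f)/N\to\sigma_f^2$. As $f$ is bounded, $\zeta_2(f/\sqrt N)\le C\sqrt\varepsilon$. Proposition 5(a) gives $\beta_p(f/\sqrt N)\to0$ for every $p\ge1$. So all moments of $S_I(f)/\sqrt N$ converge to those of $N(0,\sigma_f^2)$, which proves (C).

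**Under (C), (A) and (B) are equivalent.** Fix $u$ with $|u|=d$. Take $f=\prod_{k\in u}\ell(x^k)$, where $\ell(x)=\sqrt{12}(x-\frac12)$. By Lemma 4(1), $S(f-\bar f)/\sqrt N\to0$ in $L^2$. Hence $S(\bar f)/\sqrt N\Rightarrow N(0,1)$.

Any variable $T=\sum_la_l\bar\ell(\pi_k(l))$ satisfies $\|T\|_4\le C\|T\|_2$. Indeed, we may assume $\sum a_l=0$, and then $ET^2\asymp\sum a_l^2$. By exchangeability and (4), $ET^4$ is a linear combination of $(\sum a_l^2)^2$ and $\sum a_l^4$ with bounded coefficients. By Minkowski's inequality the bound tensorizes over the independent columns, so $\|S(\bar f)\|_4\le C\|S(\bar f)\|_2$.

Tightness and the Paley–Zygmund inequality now show that $S(\bar f)/\sqrt N$ has bounded variance. Its fourth moment is therefore bounded, so its variance tends to 1. By Lemma 4(2), $D_u/N-\varepsilon\to0$ for every such $u$. Since $\max_{|u|=d}D_u\le D\le\sum_{|u|=d}D_u$, the equivalence follows. ∎

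## 5. The characteristic function at high frequencies

From now on $D=0$ and $\varepsilon$ is small. Proposition 5(a) with $\zeta=1$, together with (2) and (3), gives for each fixed $p$ and large $n$
$$\|S(g)\|_p\le C_p\big(\nu_2(g)+\|g\|_\infty\big).\tag{12}$$

**Lemma 6.** *Let $g=\sum_{l=1}^Jg_l$, where the $g_l$ have disjoint supports. Suppose that $\nu_2(g)\le1$, and that $\sqrt\varepsilon$, $\zeta_2(g)$ and all $\nu_2(g_l)$ are at most $\zeta\le1$. Put $V=\sum_lS(g_l)^2$. For each fixed even $p$ and large $n$,*
$$\|V-EV\|_p\le C_p\,\zeta^{2\gamma}\log(2J).$$

*Proof.* Let $\xi_1,\dots,\xi_J$ be standard normal, independent of each other and of the design. Put $g_\xi=\sum\xi_lg_l$ and $v_0=EV$. Given the design, $S(g_\xi)$ is $N(0,V)$. Hence
$$E\,\mathrm{He}_{2p}(S(g_\xi);v_0)=(2p-1)!!\,E(V-v_0)^p.$$

Now condition on $\xi$ instead. The variance of $S(g_\xi)$ is $v_\xi=\xi^{\mathsf T}\Sigma\xi$, where $\Sigma$ is the covariance matrix of the $S(g_l)$. By (2), $v_0=\operatorname{tr}\Sigma\le C$ and $\|\Sigma\|_{\rm op}\le C\zeta^2$. Therefore
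$$\|v_\xi-v_0\|_q\le C_q(\operatorname{tr}\Sigma^2)^{1/2}\le C_q\zeta .$$
The generating function of the Hermite polynomials gives
$$E\big[\mathrm{He}_{2p}(S(g_\xi);v_0)\mid\xi\big]=\sum_{j=0}^p\binom{2p}{2j}(2j-1)!!\,(v_\xi-v_0)^j\beta_{2p-2j}(g_\xi).$$
With $\xi_*=\max|\xi_l|$ we have $|g_\xi|\le\xi_*|g|$. So Proposition 5(a) gives $|\beta_q(g_\xi)|\le C_q(\xi_*\zeta^\gamma)^q$. Finally take expectations, using Cauchy–Schwarz and $\|\xi_*\|_q\le C_q\sqrt{\log 2J}$. ∎

**Proposition 7.** *Let $h\ge2$, $f\in L^3$, $\sigma_f>0$ and $a>0$. There is $c_0>0$ such that, for all small enough $\varepsilon$,*
$$\big|Ee^{itS(f)/\sqrt N}\big|\le C_a\varepsilon^2\qquad\text{for }\ \varepsilon^{-a}\le|t|\le c_0/\varepsilon .$$

*Proof.* We may assume $a\le1/100$ and $c_0\le1$. Put
$$s=\varepsilon^{-a},\qquad J=\lceil s^{18}\rceil,\qquad m=\big\lfloor\tfrac n2(s/|t|)^{2/d}\big\rfloor,\qquad q=2m/n\le1 .$$
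Since $|t|\le n$ and $d\ge3$, we have $m\ge\lfloor n^{1/3}/2\rfloor\ge J$. Also $t^2q^d\asymp s^2$. We say that an event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(s^{-A})$ for every fixed $A$, uniformly in $t$ and in the array.

Relabel the columns so that $f_u\neq0$ for some $u\supseteq\{1,\dots,d\}$.

**Step 1: a differenced integrand.** For $k\le d$, let $\theta_k$ be a product of $m$ disjoint transpositions acting on the variable $c^k$. Put $\Delta_kg=g\circ\theta_k-g$ and $F=\Delta_1\cdots\Delta_df$. Then $F$ is odd under each $\theta_k$. It vanishes outside the set, of volume $q^d$, on which all of $c^1,\dots,c^d$ are moved. We claim that the $\theta_k$ can be chosen so that
$$F_2:=q^{-d}\int F^2\ge c,\qquad F_3:=q^{-d}\int|F|^3\le C.\tag{13}$$

Choose them independently and uniformly. Then $EF_3\le C_1:=8^d\|f\|_3^3$. If $E_k$ denotes averaging over $c^k$, then for large $n$
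$$EF_2=\Big(\frac{2n}{n-1}\Big)^d\Big\|\prod_{k\le d}(1-E_k)f\Big\|_2^2\ge\|\bar f_u\|_2^2\ge c_1>0.$$
So some choice satisfies $F_2\ge c_1/2+c_1F_3/(2C_1)$. Since $F_2\le F_3^{2/3}$, this choice satisfies (13). Fix it.

**Step 2: symmetrization.** Write $\psi(g)=E\exp(i\sum_jg(X_j))$. The law of the design is invariant under any fixed permutation of the cells in a column. Let $\theta,\theta'$ be independent and uniform in the group generated by the $m$ transpositions of $\theta_k$. Averaging over $\theta$ and applying Cauchy–Schwarz gives
$$|\psi(g)|^2\le E\,\psi(g\circ\theta-g\circ\theta')=E\,\psi(g\circ\theta-g)\le E|\psi(\chi_k\Delta_kg)|.$$
Here $\chi_k$ is the indicator that $c^k$ lies in a selected pair, each of the $m$ pairs being selected by a fair coin. Apply this successively for $k=2,\dots,d$, using Jensen's inequality, and put $\chi=\chi_2\cdots\chi_d$.

In column 1, split the $m$ pairs into $J$ groups of at most $2m/J$ pairs. Let $1_l$ be the indicator that $c^1$ lies in group $l$. Independently for each group, swap all its pairs with probability $1/2$. Averaging over these swaps gives
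$$\big|\psi(tf/\sqrt N)\big|^{2^h}\le E_\chi E\prod_{l=1}^J|\cos Q_l|,\tag{14}$$
where
$$Q_l=\sum_jG_l(X_j),\qquad G_l=1_lG,\qquad G=\chi\cdot\big\langle tF/(2\sqrt N)\big\rangle .$$
Here $\langle x\rangle\in[-\pi/2,\pi/2]$ represents $x$ modulo $\pi$ and is chosen to be an odd function of $x$.

Each $G_l$ is odd under $\theta_1,\dots,\theta_d$. So $Q_l=S(G_l)$, and every nonzero component of $G_l$ has a type with at least $d$ nonzero entries.

**Step 3: the size of $G$.** By (13), $N\|G\|_3^2\le Cs^2q^{-d/3}$. The supports of $G$, $G_l$ and $G_A^*$ have volumes at most $q^d$, $2q^d/J$ and $q^{d-|A|}$. For $1\le|A|\le h$, Hölder's inequality therefore gives
$$\nu_2(G)^2\le Cs^2,\qquad \nu_2(G_l)^2\le Cs^2J^{-1/3}\le Cs^{-4},\qquad \frac N{n^{|A|}}\|G_A^*\|_2^2\le Cs^2(qn)^{-|A|/3}\le Cs^{-4}.\tag{15}$$

By (13), there is a constant $L$ with $q^{-d}\int F^21\{|F|\le L\}\ge c$. Take $c_0\le1/L$. Since $|t|\le c_0n\le c_0\sqrt N$, reduction modulo $\pi$ changes nothing where $|F|\le L$. Hence
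$$\nu_2(G)^2\ge cs^2\cdot q^{-d}\int\chi F^21\{|F|\le L\}.$$
The last factor has mean at least $c2^{-h}$, and each of the $hm$ coins changes it by at most $L^2/m$. By the bounded differences inequality [12], $\nu_2(G)^2\ge cs^2$ except with probability $e^{-cm}$. Fix such a $\chi$.

Lemma 4(3) gives $E\sum Q_l^2\ge cs^2$. By (15), Lemma 6 applies to $G/(Cs)$ with $\zeta=1/s$. Markov's inequality then shows that
$$\sum_lQ_l^2\ge cs^2\quad\text{w.o.p.}\tag{16}$$

**Step 4: from $Q_l^2$ to $\sin^2Q_l$.** Let $T_l=\{|G_l|>s^{-\gamma/4}\}$. Let $n_l$ be the number of design points in $T_l$, and put $\mu_l=En_l$. By (15), $\mu_l\le Cs^{\gamma/2-4}$ and $\sum\mu_l\le Cs^{2+\gamma/2}$. Hence $\sum\mu_l^2\le C$.

Put $Z=\sum_ln_l(n_l-1)$. Two distinct rows agree on a set $A$ of at most $h$ columns, and the corresponding points have joint density at most $2^Kn^{|A|}$. There are at most $N^2/n^{|A|}$ such pairs for each $A$. Thus $EZ\le C\sum\mu_l^2\le C$. Moreover,
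$$Z-EZ=\sum_l\big(S(1_{T_l})^2-ES(1_{T_l})^2\big)+S\Big(\sum_l(2\mu_l-1)1_{T_l}\Big).$$
We have $\sum_l1_{T_l}\le s^{\gamma/4}|G|$. So Lemma 6, again with $\zeta=1/s$, bounds the first term by $Cs^{2+\gamma/2}s^{-\gamma}$ w.o.p. By (12), the second is at most $s^{3/2}$ w.o.p. Therefore, w.o.p., at most $Cs^{2-\gamma/2}$ indices $l$ have $n_l\ge2$.

The function $G_l1_{T_l^c}$ is odd under $\theta_1$, so it has mean zero. By (12), (15) and a union bound, w.o.p. all $l\le J$ satisfy
$$|Q_l|\le s^{\gamma/8},\qquad \Big|\sum_j(G_l1_{T_l^c})(X_j)\Big|\le\tfrac12 .$$
The indices with $n_l\ge2$ thus contribute only $O(s^{2-\gamma/4})$ to (16). All other indices have $|Q_l|\le\pi/2+1/2<\pi$, and hence $\sin^2Q_l\ge cQ_l^2$.

It follows that $\prod_l|\cos Q_l|\le e^{-cs^2}$ w.o.p. The right side of (14) is therefore $O(s^{-A})$ for every $A$, which proves the proposition. ∎

## 6. Proof of Theorem 2

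By (2), $\operatorname{Var}S(f)\asymp N$ for small $\varepsilon$. Proposition 5(c) then gives $|EW^3|\le C\delta\le C\sqrt\varepsilon$.

Let $f\in L^r$ with $r\in\{3,4\}$, and put
$$\eta=\varepsilon^{(r-2)/2},\qquad \Psi_\kappa(x)=\Phi(x)-\tfrac\kappa6(x^2-1)\Phi'(x).$$
Both parts of the theorem follow once we prove
$$\sup_x|P(W\le x)-\Psi_{EW^3}(x)|\le C\eta.\tag{17}$$

**Truncation.** Since $h\ge2$, we have $\sqrt N\ge n\ge1/\varepsilon$. Put $B=\varepsilon^{1/12}\sqrt N$ and $f'=f1\{|f|\le B\}$. The event $\mathcal E$ that some $|f(X_i)|$ exceeds $B$ satisfies
$$P(\mathcal E)\le CNB^{-r}\le C\eta\,\varepsilon^{1/4}.$$
Also
$$\sqrt N\,\|f-f'\|_1\le C\sqrt NB^{1-r}\le C\eta,\qquad \|f-f'\|_{r/(r-1)}\le CB^{2-r}\le C\eta .$$
By (1) and Hölder's inequality,
$$\operatorname{Var}S(f)-\operatorname{Var}S(f')=\operatorname{Cov}\big(S(f+f'),S(f-f')\big)=O(N\eta).$$

Let $g=f'/\sqrt{\operatorname{Var}S(f')}$ and $W'=S(g)$. Outside $\mathcal E$ we have $W=(1+O(\eta))W'+O(\eta)$, with deterministic coefficients.

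Moreover, $EW^3-EW'^3=O(\eta)$. For $r=3$, both terms are $O(\eta)$. For $r=4$, use Proposition 5(c) with exponents $(4,4,2)$ and $\|f-f'\|_2\le C/B\le C\sqrt\varepsilon$. Since $(1+|x|)|\Psi'_\kappa(x)|\le C$ for $|\kappa|\le1$, it suffices to prove (17) for $W'$.

**Hermite moments.** We have $\nu_r(g)\le C$, and (3) gives $\zeta_2(g)\le\zeta_r(g)\le C\varepsilon^{1/12}$. Write $\beta_p=\beta_p(g)$.

Let $P=2\lceil\varepsilon^{-a}\rceil$, with $a>0$ a sufficiently small constant. For $3\le p\le P$, Proposition 5(a), applied to $g/C$, gives
$$|\beta_p|\le(Cp)^{Cp}\varepsilon^{\gamma p/12}\le\varepsilon^{\gamma p/24}.$$
This is at most $\varepsilon$ when $p\ge24/\gamma$. For the finitely many smaller $p$, use Proposition 5(b). Altogether,
$$|\beta_3|=|EW'^3|\le C\sqrt\varepsilon,\qquad |\beta_p|\le C\eta\quad(4\le p\le P).\tag{18}$$
In particular, $|\beta_p|\le1$ for all $p\le P$.

**Low frequencies.** Let $\xi$ be standard normal and $\varphi(t)=Ee^{itW'}$. The generating function gives
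$$EW'^p=\sum_j\binom pj\beta_jE\xi^{p-j}.$$
Since $E|\xi|^j\le P^{P/2}$ for $j\le P$, we get $EW'^P\le2^PP^{P/2}$. By Taylor's formula, $\varphi(t)$ is within $(2|t|)^PP^{P/2}/P!$ of
$$\sum_{j<P}\beta_j\frac{(it)^j}{j!}\sum_{l<P-j}\frac{(it)^lE\xi^l}{l!}.$$
The inner sum is within $|t|^{P-j}P^{P/2}/(P-j)!$ of $e^{-t^2/2}$. Summing these errors and using $P!\ge(P/e)^P$ gives
$$\Big|\varphi(t)-e^{-t^2/2}\sum_{j<P}\beta_j\frac{(it)^j}{j!}\Big|\le2\Big(\frac{2e|t|}{\sqrt P}\Big)^P.\tag{19}$$

The Fourier–Stieltjes transform of $\Psi_{\beta_3}$ is $\varphi_0(t)=e^{-t^2/2}(1+\beta_3(it)^3/6)$. With $T_0=\sqrt P/(4e)$, (18) and (19) give
$$\int_{|t|\le T_0}\frac{|\varphi-\varphi_0|}{|t|}\,dt\le C\eta\int|t|^3e^{|t|-t^2/2}\,dt+C2^{-P}\le C\eta .$$

**High frequencies.** Let $T=c/\varepsilon$ with $c$ small. For $T_0\le|t|\le T$, Proposition 7 with exponent $a/3$ gives
$$|\varphi(t)|\le C\varepsilon^2+2P(\mathcal E)\le C\eta\,\varepsilon^{1/4}.$$
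The same bound holds for $\varphi_0$. So this range adds $O(\eta\,\varepsilon^{1/4}\log(1/\varepsilon))=O(\eta)$ to the integral.

Esseen's smoothing inequality [3; 4, Chapter XVI] now yields
$$\sup_x|P(W'\le x)-\Psi_{\beta_3}(x)|\le\frac1\pi\int_{-T}^T\frac{|\varphi-\varphi_0|}{|t|}\,dt+\frac{24\|\Psi_{\beta_3}'\|_\infty}{\pi T}\le C\eta .\qquad∎$$

## 7. Proof of Theorem 3

Let $n\ge K$ be a power of a prime $p_0$, and let $V$ be an $\mathbb F_{p_0}$-subspace of $\mathbb F_n$ of size $\lambda$. Index the columns by $K$ distinct points of $\mathbb F_n$. The rows are the evaluations of the polynomials
$$R(z)=\sum_{j=0}^hR_jz^j,\qquad R_j\in\mathbb F_n,\quad R_h\in V.$$
By interpolation, this array has strength $h$, index $\lambda$ and $D=0$.

Put $\mathrm e(z)=\exp(2\pi i\operatorname{Tr}(z)/p_0)$ and $V^\perp=\{r:\mathrm e(rv)=1\text{ for all }v\in V\}$. Then $m:=|V^\perp|=1/\varepsilon$.

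### The lower bound $c\varepsilon$

Take $p_0=2$ and $f=\prod_{k\le d}\operatorname{sign}(x^k-\frac12)$. Almost everywhere, $f$ depends only on the cells. By Lagrange's formula, after rescaling the levels, the first $d$ columns list the tuples whose sum lies in $V$.

Let $(\xi^k_z)_{z\in\mathbb F_n}$, $k\le d$, be independent uniform sign vectors with sum zero. Set
$$B_k(r)=\frac{\sqrt{n-1}}n\sum_z\xi_z^k\,\mathrm e(rz).$$
Then $B_k(0)=0$, and Fourier inversion shows that $S(f)$ is distributed as a constant multiple of $\sum_{r\in V^\perp\setminus0}\prod_kB_k(r)$.

Drop the index $k$. The law of $\xi$ is invariant under invertible $\mathbb F_2$-affine maps. So a joint moment of the $B(r_j)$ vanishes unless $\sum r_j=0$, and it depends only on the linear relations among the $r_j$. For nonzero arguments we have the following.

* Parseval's identity $\sum_rB(r)^2=n-1$ gives $EB(r)^2=1$.
* $B(r)$ is a standardized hypergeometric variable with parameters $(n,n/2,n/2)$, so $m_4:=EB(r)^4=3+o(1)$.
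* For $r\ne r'$, Parseval's identity gives $m_{22}:=EB(r)^2B(r')^2=\frac{n-1-m_4}{n-2}=1-\frac{2+o(1)}n$.
* We have $\sum_{r_1+\dots+r_4=0}\prod_jB(r_j)=(n-1)^2$. The quadruples with a repeated entry contribute $O(n^2)$ in expectation. The other $(n-1)(n-2)(n-4)$ quadruples have a common moment, which is therefore $O(1/n)$.

Consequently,
$$EW^4-3=\frac{(m-1)m_4^d+3(m-1)(m-2)m_{22}^d+O(m^3n^{-d})}{(m-1)^2}-3=\frac{3^d-3}m-\frac{6d}n+o(\varepsilon).$$
Since $m\le n$ and $3^d-3-6d\ge6$ for $d\ge3$, we get $\beta_4=EW^4-3\ge5\varepsilon$ for small $\varepsilon$.

As $f$ is bounded, $W'=W$ in Section 6. For $|t|\le1$, (18) and (19) give
$$E\cos(tW)-e^{-t^2/2}=e^{-t^2/2}\big(\beta_4t^4/24+O(\varepsilon t^6)\big)+O(2^{-P}).$$
This is at least $c\varepsilon$ on a fixed interval $[t_0/2,t_0]$. Take a nonzero smooth $w\ge0$ supported there. The function $\phi(x)=\int w(t)\cos(tx)\,dt$ is a Schwartz function, and
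$$c\varepsilon\le E\phi(W)-\int\phi\,d\Phi\le\|\phi'\|_1\,d_{\rm Kol}(W).$$

### The exceptional case

Let $d=2l$ and $K\ge3l$. Choose a prime $p_0>K$ with $p_0\equiv1\pmod l$. Let the columns include three distinct cosets $A_1,A_2,A_3$ of the group of $l$th roots of unity in $\mathbb F_{p_0}^*$. With $\ell$ as in Section 4, take
$$f=f_{12}+f_{23}+f_{13},\qquad f_{jj'}=\prod_{k\in A_j\cup A_{j'}}\ell(x^k).$$
Then $\sigma_f^2=3$.

Reflecting any one coordinate preserves the law of the design. So all terms of $ES(\bar f)^3$ vanish except those containing each of the three summands once. The table in Section 2 gives
$$ES(\bar f)^3=6\|\bar\ell\|_2^{6l}\operatorname{tr}(L_1L_2L_3),$$
where the $N\times N$ matrix $L_j$ has entries
$$L_j(R,R')=\prod_{z\in A_j}\frac{n1\{R(z)=R'(z)\}-1}{n-1}=(n-1)^{-l}\sum_{(r_z)\in(\mathbb F_n^*)^{A_j}}\mathrm e\Big(\sum_{z\in A_j}r_z(R-R')(z)\Big).$$
Since $l\le h$, the summands are distinct characters of the additive group of rows. Let $\Lambda_j$ be this set of characters. Then $L_j$ is $N(n-1)^{-l}$ times the orthogonal projection onto their span, so
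$$\operatorname{tr}(L_1L_2L_3)=N^3(n-1)^{-3l}\,|\Lambda_1\cap\Lambda_2\cap\Lambda_3|.$$

Let $a_j\in\mathbb F_{p_0}$ be the common value of $z^l$ on $A_j$. Since $\deg R\le h=2l-1$,
$$\frac1l\sum_{z\in A_j}z^{1-l}R(z)=R_{l-1}+a_jR_h,\qquad a_jR_h\in V .$$
Hence, for every nonzero $r\in V^\perp$, the character $R\mapsto\mathrm e(rR_{l-1})$ lies in all three sets $\Lambda_j$. Therefore
$$N^{-3/2}ES(\bar f)^3\ge cN^{3/2}n^{-3l}(m-1)=c\,\varepsilon^{3/2}(\varepsilon^{-1}-1).$$

By Proposition 5(c), replacing $\bar f$ by $f$ changes the left side by $O(\sqrt\varepsilon\,\|f-\bar f\|_3)=o(\sqrt\varepsilon)$. Thus $EW^3\ge c\sqrt\varepsilon$. Theorem 2(b) at $x=0$ gives $d_{\rm Kol}(W)\ge c\sqrt\varepsilon$. ∎
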